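\documentclass[journal,10pt,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
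\newcommand{\sX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Recovery Guarantees\\ for Sparsely Corrupted Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the coherence-based guarantees of Studer, Kuppinger, Pope, and
B\"olcskei for a signal that is sparse in one dictionary and is observed in
noise that is sparse in another. Their main result covers $\ell_0$-minimization,
basis pursuit, and orthogonal matching pursuit when the noise support is known.
Its proof combines an uncertainty relation, a separate spectral analysis of a
projected dictionary, and the classical coherence threshold. We replace all
three by one lemma, which takes two applications of the triangle inequality.
The lemma also yields their uncertainty relation and their other recovery
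guarantees. All thresholds are unchanged, and the proofs invoke no external result.
\end{abstract}

\section{Introduction}

Suppose that a sparse vector $\vx\in\CC^{N_a}$ is to be determined from
\begin{equation}\label{eq:model}
\vz=\bA\vx+\bB\ve
\end{equation}
where $\bA\in\CC^{M\times N_a}$ and $\bB\in\CC^{M\times N_b}$ are known
dictionaries, i.e., matrices with unit-norm columns, and $\ve\in\CC^{N_b}$ is
sparse but otherwise arbitrary. Two typical instances are:
\begin{itemize}
\item \emph{Inpainting and declipping:} Here $\bB$ is the identity, and the
support of $\ve$ marks the damaged samples, whose positions are usually known.
\item \emph{Interference removal:} Here $\bB$ is, e.g., the Fourier basis, and
$\ve$ describes a few tones of unknown strength.
\end{itemize}
Studer, Kuppinger, Pope, and B\"olcskei~\cite{SKPB} gave conditions on the
sparsity levels and the coherence parameters under which $\vx$ is recovered
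exactly, however large the entries of $\ve$ are. Their central guarantee
\cite[Thms.~4 and~5]{SKPB} concerns a known noise support. It states that a
single threshold suffices for $\ell_0$-minimization, for basis pursuit (BP), and
for orthogonal matching pursuit (OMP).

\subsection{Contributions}

We give a short, self-contained proof of this guarantee at full strength
(Theorem~\ref{thm:main}). The idea is as follows. Uncertainty relations concern
vectors $\vp,\vq$ with $\bA\vp+\bB\vq=\zero$. The calculation behind them,
however, still gives useful information when $\bA\vp+\bB\vq$ is merely
\emph{orthogonal} to the columns of $\bB$ that $\vq$ uses. A vector from which
the noise has been projected out has this property by construction. One
inequality (Lemma~\ref{lem:key}) therefore controls both the kernel vectors,
which matter for BP, and the residuals, which matter for OMP.

The whole proof consists of Lemma~\ref{lem:key} and Appendix~\ref{app:main}.
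The other results established in~\cite{SKPB}, namely Theorems~1, 3, and~7 and
Corollary~6 there, follow in a few lines each.

\subsection{Outline of the paper}

Section~\ref{sec:review} recalls earlier work and identifies the ideas we borrow.
Section~\ref{sec:uncertainty} proves the lemma and deduces the uncertainty
relation. The recovery guarantees are stated in Section~\ref{sec:recovery} and
proved in the appendices. Section~\ref{sec:discussion} compares the proofs, and
Section~\ref{sec:conclusion} concludes.

\subsection{Notation}

We write $\va_k$ for the $k$th column of $\bA$, $p_k$ for the $k$th entry of
$\vp$, and $\bA_\sS$, $\vp_\sS$ for the restrictions to an index set $\sS$. The
conjugate transpose, pseudo-inverse, and column space of $\bA$ are $\bA^H$,
$\bA^\dagger$, and $\sR(\bA)$. The number of nonzero entries of $\vp$ is
$\norm{\vp}_0$; we often use $\norm{\vp}_1\le\norm{\vp}_0\norm{\vp}_\infty$.
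In~\eqref{eq:model}, we put $\sX=\supp(\vx)$, $\sE=\supp(\ve)$,
$n_x=\abs{\sX}$, and $n_e=\abs{\sE}$. The coherence parameters are
\begin{gather*}
\mu_a=\max_{k\ne\ell}\,\abs{\va_k^H\va_\ell},\qquad
\mu_b=\max_{i\ne j}\,\abs{\vb_i^H\vb_j},\\
\mu_m=\max_{k,j}\,\abs{\va_k^H\vb_j}
\end{gather*}
where an empty maximum is zero. As in~\cite{SKPB}, we assume $\mu_m>0$ and,
with $[s]^+=\max\{s,0\}$, set
\[
f(u,v)=\frac{[1-\mu_a(u-1)]^+\,[1-\mu_b(v-1)]^+}{\mu_m^2}.
\]

\section{Review of Relevant Previous Results}\label{sec:review}

\subsection{Recovery without noise}

Given $\vy=\bPhi\vw$, the problems (P0) and (BP) minimize
$\norm{\tilde\vw}_0$ and $\norm{\tilde\vw}_1$, respectively, subject to
$\bPhi\tilde\vw=\vy$. OMP starts from the residual $\vr=\vy$. While
$\vr\ne\zero$, it selects an index $k$ maximizing $\abs{\vphi_k^H\vr}$, fits
$\vy$ by least squares with all columns selected so far, and lets $\vr$ be the
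error of this fit. It returns the coefficients of the last fit. For a dictionary
of coherence $\mu$, all three methods find $\vw$ if
$\norm{\vw}_0<(1+1/\mu)/2$ \cite{DE,GN,Tropp}.

We do not invoke this theorem, but the last step of our proof adapts the standard
arguments for it: the null-space argument of \cite{DH,GN} and the induction over
OMP iterations of~\cite{Tropp}. Certifying $\ell_1$-recovery by a bound on
$\bI-\mathbf{Y}^H\bPhi$, for a suitable matrix $\mathbf{Y}$, is an idea of
Juditsky and Nemirovski~\cite{JN}.

\subsection{Uncertainty relations}

The relation of Donoho and Stark~\cite{DS} for the Fourier--identity pair was
extended to two orthonormal bases in~\cite{EB} and to two general dictionaries by
Kuppinger, Durisi, and B\"olcskei~\cite{KDB}. The version in~\cite{SKPB} allows
approximately concentrated vectors. Studer~\cite[Thm.~10]{Studer} later gave a
version in which the ratio $\norm{\vp}_1/\norm{\vp}_\infty$ replaces the
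sparsity level. See~\cite{RB} for a survey and \cite{PB,Krishna} for Hilbert and
Banach space versions. These relations concern two representations of the same
signal, which is the case $\vr=\zero$ of Lemma~\ref{lem:key}. The
inner-product estimates in that lemma are those of~\cite{KDB}. Testing an
equation at a largest coefficient is the textbook argument for diagonally
dominant matrices~\cite[Sec.~6.1]{HJ}.

\subsection{Recovery with sparse noise}

We take from~\cite{SKPB} the statements of the theorems and the device of
projecting out the known noise subspace. Studer and Baraniuk~\cite{SB} extended
the $\ell_1$-guarantee to approximately sparse signals and additional bounded
noise; they do not treat OMP. Herzet \emph{et al.}~\cite{HSIG} analyzed
$\ell_p$-minimization and greedy algorithms with partial support information in
terms of a single coherence parameter. For three distinct parameters, the only
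proof of the OMP guarantee that we know of is the one in \cite[App.~C]{SKPB}.

\section{An Uncertainty Relation with a Residual}\label{sec:uncertainty}

\subsection{The inequality}

\begin{lem}\label{lem:key}
Let the real numbers $u,v\ge0$ satisfy $uv<f(u,v)$. Let $\vp\in\CC^{N_a}$ and
$\vq\in\CC^{N_b}$ be not both zero, and set $\vr=\bA\vp+\bB\vq$. If
$\norm{\vq}_1\le v\norm{\vq}_\infty$ and $\vb_j^H\vr=0$ for all
$j\in\supp(\vq)$, then
\begin{equation}\label{eq:key}
u\,\Bigl\lVert\vp-\frac{\bA^H\vr}{1+\mu_a}\Bigr\rVert_\infty<\norm{\vp}_1.
\end{equation}
\end{lem}

\begin{IEEEproof}
Both brackets in $f(u,v)$ must be positive. With $c=1-\mu_b(v-1)>0$, the
condition $uv<f(u,v)$ thus reads
\begin{equation}\label{eq:threshold}
u\,(\mu_a+v\mu_m^2/c)<1+\mu_a.
\end{equation}
If $\vq\ne\zero$, choose $j$ with $\abs{q_j}=\norm{\vq}_\infty$. From
$0=\vb_j^H\vr=q_j+\sum_{i\ne j}\vb_j^H\vb_i\,q_i+\vb_j^H\bA\vp$ we get
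\[
\norm{\vq}_\infty\le\mu_b(v-1)\norm{\vq}_\infty+\mu_m\norm{\vp}_1.
\]
Hence $c\norm{\vq}_\infty\le\mu_m\norm{\vp}_1$, which also holds for
$\vq=\zero$. In particular, $\vp\ne\zero$. For every $k$ we now have
\begin{align}
&\abs{(1+\mu_a)p_k-\va_k^H\vr}\nonumber\\
&\quad=\Bigl\lvert\mu_ap_k-\sum\nolimits_{\ell\ne k}\va_k^H\va_\ell\,p_\ell
-\va_k^H\bB\vq\Bigr\rvert\nonumber\\
&\quad\le\mu_a\norm{\vp}_1+\mu_m\norm{\vq}_1
\le(\mu_a+v\mu_m^2/c)\norm{\vp}_1.\label{eq:entry}
\end{align}
Multiply by $u/(1+\mu_a)$ and apply~\eqref{eq:threshold}.
\end{IEEEproof}

\subsection{The case of zero residual}

Setting $\vr=\zero$ recovers the known uncertainty relations. They are not
needed for Theorem~\ref{thm:main}.

\begin{cor}[{cf.~\cite[Thm.~10]{Studer}}]\label{cor:zero}
Let $\bA\vp=\bB\vq$ with $\vp,\vq$ not both zero, and let $u,v\ge0$ satisfy
$\norm{\vp}_1\le u\norm{\vp}_\infty$ and $\norm{\vq}_1\le v\norm{\vq}_\infty$.
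Then $uv\ge f(u,v)$.
\end{cor}

\begin{IEEEproof}
Otherwise Lemma~\ref{lem:key}, applied to $\vp$ and $-\vq$, gives
$u\norm{\vp}_\infty<\norm{\vp}_1$.
\end{IEEEproof}

\begin{thm}[{\cite[Thm.~1]{SKPB}}]\label{thm:uncertainty}
Let $\bA\vp=\bB\vq$ with $\vp,\vq$ not both zero. Suppose that
$\norm{\vp_\sP}_1\ge(1-\epsilon_\sP)\norm{\vp}_1$ and
$\norm{\vq_\sQ}_1\ge(1-\epsilon_\sQ)\norm{\vq}_1$ for index sets $\sP,\sQ$ and
$\epsilon_\sP,\epsilon_\sQ\in[0,1]$. Then
\begin{align*}
\mu_m^2\abs{\sP}\abs{\sQ}\ge{}&
[(1+\mu_a)(1-\epsilon_\sP)-\abs{\sP}\mu_a]^+\\
&\times[(1+\mu_b)(1-\epsilon_\sQ)-\abs{\sQ}\mu_b]^+.
\end{align*}
\end{thm}

\begin{IEEEproof}
The right-hand side vanishes if $\epsilon_\sP=1$ or $\epsilon_\sQ=1$. Otherwise,
since $\norm{\vp_\sP}_1\le\abs{\sP}\norm{\vp}_\infty$ and likewise for $\vq$,
Corollary~\ref{cor:zero} applies with $u=\abs{\sP}/(1-\epsilon_\sP)$ and
$v=\abs{\sQ}/(1-\epsilon_\sQ)$. Multiply its conclusion by
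$\mu_m^2(1-\epsilon_\sP)(1-\epsilon_\sQ)$.
\end{IEEEproof}

\subsection{Tightness}

The hypothesis of Lemma~\ref{lem:key} cannot be relaxed to $uv\le f(u,v)$, as the
example of~\cite{DS} shows. Let $M$ be a square, $\bA$ the unitary Fourier
matrix, and $\bB=\bI$. The comb $\vp$ of $\sqrt M$ equally spaced ones, starting
at the first entry, satisfies $\bA\vp=\vp$. With $\vq=-\vp$ and $u=v=\sqrt M$,
we have $uv=f(u,v)$, and the two sides of~\eqref{eq:key} are equal.

\section{Recovery of Sparsely Corrupted Signals}\label{sec:recovery}

We keep the case distinction of~\cite{SKPB}. Its Case~IV, in which nothing is
known about $\sX$ and $\sE$, consists of results quoted from~\cite{KDB} and is
not treated here.

\subsection{Case I: Both supports are known}

\begin{thm}[{\cite[Thm.~3]{SKPB}}]\label{thm:both}
If $n_xn_e<f(n_x,n_e)$, then $[\,\bA_\sX\ \bB_\sE\,]$ has full column rank.
\end{thm}

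\begin{IEEEproof}
This is shown in Appendix~\ref{app:both}.
\end{IEEEproof}

The nonzero entries of $\vx$ and $\ve$ are then the entries of
$[\,\bA_\sX\ \bB_\sE\,]^\dagger\vz$.

\subsection{Case II: One support is known}

Let $\sE$ be known. The problems $(\mathrm{P0},\sE)$ and $(\mathrm{BP},\sE)$
minimize $\norm{\tilde\vx}_0$ and $\norm{\tilde\vx}_1$, respectively, subject to
\begin{equation}\label{eq:constraint}
\vz-\bA\tilde\vx\in\sR(\bB_\sE).
\end{equation}
Alternatively, one can remove the noise with the orthogonal projector $\bR_\sE$
onto $\sR(\bB_\sE)^\perp$ and renormalize the columns. This turns
\eqref{eq:model} into the noiseless problem
\begin{equation}\label{eq:projected}
\bR_\sE\vz=(\bR_\sE\bA\bDelta)\,\hat\vx,\qquad\hat\vx=\bDelta^{-1}\vx
\end{equation}
where $\bDelta$ is diagonal with entries $1/\norm{\bR_\sE\va_k}_2$. As
in~\cite{SKPB}, we leave aside $\vx=\zero$, which is trivially the unique
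minimizer of either objective.

\begin{thm}[{\cite[Thms.~4 and~5]{SKPB}}]\label{thm:main}
Let $\vz=\bA\vx+\bB\ve$ with $n_x\ge1$ and
\begin{equation}\label{eq:main}
2n_xn_e<f(2n_x,n_e).
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] The vector $\vx$ is the unique solution of $(\mathrm{P0},\sE)$ and
of $(\mathrm{BP},\sE)$.
\item[(ii)] No column of $\bR_\sE\bA$ vanishes. The vector $\hat\vx$ is the
unique solution of (P0) and of (BP) applied to~\eqref{eq:projected}, and OMP
returns it after $n_x$ iterations.
\item[(iii)] The matrix $\bB_\sE$ has full column rank, so that
$\ve_\sE=\bB_\sE^\dagger(\vz-\bA\vx)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
This is shown in Appendix~\ref{app:main}.
\end{IEEEproof}

Exchanging the two dictionaries exchanges the arguments of $f$, which settles
the case of known $\sX$.

\begin{cor}[{\cite[Cor.~6]{SKPB}}]
If $n_e\ge1$ and $2n_xn_e<f(n_x,2n_e)$, then (i)--(iii) hold with
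$(\bA,\vx,\sX,n_x)$ and $(\bB,\ve,\sE,n_e)$ interchanged.
\end{cor}

\subsection{Case III: One sparsity level is known}

Let $n_e$ be known. The problem $(\mathrm{P0},n_e)$ minimizes
$\norm{\tilde\vx}_0$ over all $\tilde\vx$ such that
$\vz=\bA\tilde\vx+\bB\tilde\ve$ for some $\tilde\ve$ with
$\norm{\tilde\ve}_0\le n_e$. The case of known $n_x$ is symmetric.

\begin{thm}[{\cite[Thm.~7]{SKPB}}]\label{thm:card}
If $4n_xn_e<f(2n_x,2n_e)$, then $\vx$ is the unique solution of
$(\mathrm{P0},n_e)$.
\end{thm}

\begin{IEEEproof}
This is shown in Appendix~\ref{app:card}.
\end{IEEEproof}

\section{Discussion of the Proofs}\label{sec:discussion}

\subsection{What has been removed}

Part~(i) of Theorem~\ref{thm:main} is not a formal consequence of part~(ii),
because $\bDelta$ reweights the $\ell_1$-norm, and~\cite{SKPB} proves the two
parts by unrelated methods. For~(i), it modifies the proof in~\cite{KDB} to
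obtain Theorem~\ref{thm:uncertainty} and applies that theorem once for each
objective. For~(ii), it uses a spark bound to invert $\bB_\sE^H\bB_\sE$ and
Ger\v{s}gorin's theorem to bound the smallest eigenvalue. It then estimates the
norms and the inner products of the projected columns separately, by the
Rayleigh--Ritz theorem and the Cauchy--Schwarz inequality, and finally cites the
classical threshold.

In our proof, Lemma~\ref{lem:key} is applied directly to the projected vector.
There are no eigenvalues, no inverse Gram matrix, and no concentration
parameters. The norms and the inner products are bounded together, parts (i) and
(ii) share one argument, and the classical threshold is the special case
$n_e=0$. The simplification concerns the recovery guarantee. For
Theorem~\ref{thm:uncertainty} alone, the arguments in \cite{KDB,SKPB,Studer} are
already short, and ours is essentially the same calculation.

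\subsection{What has been retained}

Nothing is lost even in the intermediate estimates. Put
$\theta=n_e\mu_m^2/(1-\mu_b(n_e-1))$. By~\eqref{eq:entry}, the number $\gamma$
in Appendix~\ref{app:main} is at most $(\mu_a+\theta)/(1+\mu_a)$. The coherence
of $\bR_\sE\bA\bDelta$ is therefore at most
$\gamma/(1-\gamma)\le(\mu_a+\theta)/(1-\theta)$, which is the bound of
\cite[App.~C]{SKPB}.

The proof also shows that OMP succeeds on $\bR_\sE\bA$ without renormalization.
When $\mu_a=\mu_b=\mu_m=\mu$, condition~\eqref{eq:main} becomes
$2n_x+n_e<1+1/\mu$, and this observation agrees with the OMP guarantee
of~\cite{HSIG}.

\section{Conclusion}\label{sec:conclusion}

The uncertainty relation and the analysis of the projected dictionary
in~\cite{SKPB} are two instances of inequality~\eqref{eq:key}. A zero residual
gives the first, and a residual orthogonal to the noise subspace gives the
second. The thresholds in Cases I--III are the condition $uv<f(u,v)$, with $u$
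or $v$ doubled whenever the corresponding support is unknown.

\appendices

\section{Proof of Theorem~\ref{thm:both}}\label{app:both}

A linear dependence among the columns would give $\bA\vp=\bB\vq$ with $\vp,\vq$
not both zero, $\norm{\vp}_0\le n_x$, and $\norm{\vq}_0\le n_e$. This contradicts
Corollary~\ref{cor:zero} with $(u,v)=(n_x,n_e)$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use Lemma~\ref{lem:key} with $(u,v)=(2n_x,n_e)$. Part~(iii) is immediate: if
$\bB\vq=\zero$ for a nonzero $\vq$ supported in $\sE$, then~\eqref{eq:key} with
$\vp=\zero$ reads $0<0$.

For (i) and (ii), consider the following property of a matrix $\bPhi$ with $N_a$
columns: for some $t>0$,
\begin{equation}\label{eq:star}
2n_x\norm{\vp-t\,\bPhi^H\bPhi\vp}_\infty<\norm{\vp}_1
\quad\text{for all }\vp\ne\zero.
\end{equation}

\subsection{The projected dictionary satisfies~\eqref{eq:star}}

Let $\bPhi=\bR_\sE\bA$ and $\vp\ne\zero$. The vector $\vr=\bR_\sE\bA\vp$ is
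orthogonal to $\sR(\bB_\sE)$ and equals $\bA\vp+\bB\vq$ for some $\vq$ supported
in $\sE$. Since $\bA^H\vr=\bPhi^H\bPhi\vp$, Lemma~\ref{lem:key}
gives~\eqref{eq:star} with $t=1/(1+\mu_a)$.

\subsection{Normalization preserves~\eqref{eq:star}}

Let $\gamma$ be the largest modulus of an entry of $\bI-t\,\bPhi^H\bPhi$. Taking
standard basis vectors in~\eqref{eq:star} shows that $2n_x\gamma<1$. We have
\[
t\norm{\vphi_k}_2^2\ge1-\gamma>0,\qquad
t\abs{\vphi_k^H\vphi_\ell}\le\gamma\quad(k\ne\ell).
\]
Hence $\bPsi=\bPhi\bDelta$ is well defined and has coherence at most
$\gamma/(1-\gamma)$. All entries of $\bI-(1-\gamma)\bPsi^H\bPsi$ thus have
modulus at most $\gamma$, so $\bPsi$ satisfies~\eqref{eq:star} with
$t=1-\gamma$.

\subsection{Recovery from~\eqref{eq:star}}

Let $\bPhi$ be any matrix satisfying~\eqref{eq:star}, and let $\vy=\bPhi\vw$
with $\supp(\vw)=\sX$.

\emph{(P0) and (BP):} Any other solution is $\vw+\vp$ with $\vp\ne\zero$ and
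$\bPhi\vp=\zero$. By~\eqref{eq:star}, $\norm{\vp}_1>2n_x\norm{\vp}_\infty$. So
$\vp$ has more than $2n_x$ nonzero entries, whence $\norm{\vw+\vp}_0>n_x$.
Moreover, $\norm{\vp_\sX}_1\le n_x\norm{\vp}_\infty$ gives
\[
\norm{\vw+\vp}_1\ge\norm{\vw}_1+\norm{\vp}_1-2\norm{\vp_\sX}_1>\norm{\vw}_1.
\]

\emph{OMP:} Suppose that all indices selected so far lie in $\sX$ and that the
residual $\vr$ is nonzero. Then $\vr=\bPhi\vp$ for a nonzero $\vp$ supported in
$\sX$. As $\norm{\vp}_1\le n_x\norm{\vp}_\infty$, property~\eqref{eq:star} gives
\[
\norm{\vp-t\,\bPhi^H\vr}_\infty<\tfrac12\norm{\vp}_\infty.
\]
Thus $t\abs{\vphi_k^H\vr}$ is above $\frac12\norm{\vp}_\infty$ where $\abs{p_k}$
is largest, and below $\frac12\norm{\vp}_\infty$ for all $k\notin\sX$. The next
index therefore lies in $\sX$. It is new, because $\vr$ is orthogonal to the
columns already selected. After at most $n_x$ iterations the residual vanishes,
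and OMP returns a solution supported in $\sX$. By the result for (P0), this
solution is $\vw$, so exactly $n_x$ iterations were made.

The constraint~\eqref{eq:constraint} is equivalent to
$\bR_\sE\bA\tilde\vx=\bR_\sE\bA\vx$. Hence the choice
$(\bPhi,\vw)=(\bR_\sE\bA,\vx)$ proves~(i), and the choice
$(\bPhi,\vw)=(\bR_\sE\bA\bDelta,\hat\vx)$ proves~(ii).

\section{Proof of Theorem~\ref{thm:card}}\label{app:card}

The vector $\vx$ is feasible. Let $\vz=\bA\tilde\vx+\bB\tilde\ve$ with
$\norm{\tilde\vx}_0\le n_x$ and $\norm{\tilde\ve}_0\le n_e$. Then
$\vp=\vx-\tilde\vx$ and $\vq=\tilde\ve-\ve$ satisfy $\bA\vp=\bB\vq$,
$\norm{\vp}_0\le2n_x$, and $\norm{\vq}_0\le2n_e$. Corollary~\ref{cor:zero} with
$(u,v)=(2n_x,2n_e)$ forces both to be zero.

\end{document}
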